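\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[defn]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Periods and generalized orbifolds of Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two proper Calabi--Yau Landau--Ginzburg models of the same dimension are orbifold equivalent if and only if an algebraic correspondence identifies their relative volume forms up to a constant. For K3-fibered threefolds with maximally unipotent monodromy, we deduce that one period and the Yukawa coupling determine the categories of coherent sheaves and of matrix factorizations up to generalized orbifolds. We also treat compact Calabi--Yau manifolds, and show that K-equivalent varieties of any dimension are orbifold equivalent.
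\end{abstract}
\maketitle

\section{Introduction}

This paper proves a Torelli theorem for the Landau--Ginzburg (LG) models that occur as mirrors of Fano manifolds.

A proposed mirror $(Y,w)$ of a Fano manifold $X$ can be tested at several levels. The most common test compares a period of $w$ with the regularized quantum period of $X$ \cite{ccggk}. Another compares the Hodge numbers of $X$ with the numbers $f^{p,q}(Y,w)$ of Katzarkov, Kontsevich, and Pantev \cite{kkp}. Harder \cite{har} computed these for K3-fibered threefolds with a type III fiber at infinity, and Cheltsov and Przyjalkowski \cite{cp} used his formula for all Fano threefolds. Homological mirror symmetry asks for much more, since it involves the category $\MF(Y,w)$ of matrix factorizations.

Mirrors are usually found through their periods. So one would like to know: how are the categories of two LG models with the same periods related?

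They need not be equivalent, and even the numbers $f^{p,q}$ can differ (Example \ref{ex}). The right relation turns out to be the \emph{orbifold equivalence} of Carqueville and Runkel \cite{cr}. It asks for a functor whose left and right adjoints agree and whose two quantum dimensions are invertible. Each category is then the category of modules over a separable Frobenius monad on the other. Passing to equivariant objects for a finite group is the simplest instance.

We treat LG models ($S=\C$) and compact Calabi--Yau manifolds ($S$ a point) together, as \emph{Calabi--Yau models over $S$}. Such a model has a relative volume form $\omega$, which generates a variation of Hodge structure $\T$. We say that $Y_1$ \emph{dominates} $Y_2$ if the identity of $\Db(Y_2)$ is a direct summand of an $S$-linear functor that factors through $\Db(Y_1)$. Precise definitions are in Sections \ref{s:back} and \ref{s:per}.

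\begin{theorem}[Theorem \ref{t:main}, Proposition \ref{p:hodge}]\label{t:intro}
For Calabi--Yau models $Y_1,Y_2$ over $S$ of the same dimension, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Each of $Y_1$ and $Y_2$ dominates the other.
\item $Y_1$ and $Y_2$ are orbifold equivalent.
\item An algebraic correspondence between the generic fibers sends $\omega_1$ to $c\,\omega_2$ for some $c\in\C^\times$.
\end{enumerate}
They imply the next condition, and follow from it if the Hodge conjecture holds for the product of very general fibers.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item There is an isomorphism $\T_1\cong\T_2$ sending $\omega_1$ to $c\,\omega_2$ for some $c\in\C^\times$.
\end{enumerate}
\end{theorem}

For the expected mirrors of Fano threefolds we obtain an unconditional statement.

\begin{theorem}[Theorem \ref{t:three}]
Let $(Y_1,w_1)$ and $(Y_2,w_2)$ be Calabi--Yau LG models with K3 fibers and maximally unipotent monodromy at infinity. If they have a nonzero period in common and the same Yukawa coupling, then they are orbifold equivalent. In particular $\MF(Y_2,w_2)$ is the category of modules over a separable Frobenius monad on $\MF(Y_1,w_1)$, and conversely.
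\end{theorem}

Bondal, Orlov, and Kawamata \cite{bo,kaw} conjectured that K-equivalent varieties are derived equivalent, and Bridgeland \cite{bri} proved this for threefold flops. Theorem \ref{t:K} gives orbifold equivalence in every dimension.

Orbifold equivalence has mostly been studied for quasi-homogeneous isolated singularities. There the quantum dimensions are residues of the Chern character of a matrix factorization \cite{cm}, and Proposition \ref{p:dim} is the global analogue of that formula. Carqueville, Ros Camacho, and Runkel \cite{crr} classified the simple singularities up to orbifold equivalence. They also predicted that for cones over plane cubics the relation is isogeny, and Theorem \ref{t:intro} is a global statement of the same kind in all dimensions. Condition (c) is a linear version of Voisin's K-correspondences \cite{voi}. For K3 surfaces, Huybrechts \cite{huy} realized rational Hodge isometries by chains of twisted derived equivalences.

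The results have two limitations. Orbifold equivalence is weaker than equivalence, so we prove neither homological mirror symmetry nor the conjecture of \cite{bo,kaw}. Also, the passage from (d) to (c) is in general conditional on the Hodge conjecture.

\subsection*{Outline}
Section \ref{s:back} sets up kernels and quantum dimensions. Section \ref{s:orb} proves that (a), (b), and (c) are equivalent. Section \ref{s:per} relates them to periods and treats threefolds. Section \ref{s:cpt} concerns compact varieties.

\subsection*{Conventions}
Functors are derived, cycles have rational coefficients, and $\Db$ is the bounded derived category of coherent sheaves. Natural transformations between Fourier--Mukai functors are morphisms of kernels.

\section{Background}\label{s:back}

We fix the class of models and recall what orbifold equivalence says about their categories.

\subsection{Calabi--Yau models}
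Let $S$ be a point or the affine line. Let $R=\mathcal O(S)$, and let $K$ be the fraction field of $R$.

\begin{defn}
A \emph{Calabi--Yau model over $S$} consists of a smooth connected complex variety $Y$, a projective surjection $w:Y\to S$ with connected fibers of dimension $n\geq1$, and a nowhere vanishing algebraic top form $\Omega$ on $Y$. If $S=\C$, we call it a \emph{Calabi--Yau LG model}.
\end{defn}

We have $\mathcal O(Y)=R$, so $\Omega$ is unique up to a constant. It gives a trivialization $\omega$ of $\omega_{Y/S}$, namely $\Omega/dw$ when $S=\C$. We write $V_t=w^{-1}(t)$. Following Orlov \cite{orl}, we let $\MF(Y,w)$ be the product over $t\in\C$ of the idempotent completions of $\Db(V_t)/\mathrm{Perf}(V_t)$. The factor at $t$ is zero exactly when $V_t$ is smooth.

\subsection{Kernels and adjoints}
Let $Y_1,Y_2$ be Calabi--Yau models over $S$ with the same $n$. The $R$-linear dg functors $F:\Db(Y_1)\to\Db(Y_2)$ correspond to kernels $E\in\Db(Y_1\times_SY_2)$, and their natural transformations to morphisms of kernels \cite{bnp}. All functors below are of this kind. The right adjoint $G$ of $F$ has kernel $E^\vee[n]$, which is bounded because $Y_1\times_SY_2$ is Gorenstein. Let $\varepsilon:FG\to\Id$ be the counit.

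Grothendieck duality and the forms $\omega_i$ give natural isomorphisms
\[
\mathrm{RHom}_R(\mathrm{RHom}(A,B),R)\cong \mathrm{RHom}(B,A[n])
\]
on both $Y_1$ and $Y_2$. Dualizing the adjunction between $F$ and $G$ therefore makes $G$ a left adjoint of $F$ as well. Let $\eta:\Id\to FG$ be the unit of this second adjunction. These constructions commute with base change in $S$, because the $Y_i$ are flat over $S$.

\subsection{Orbifold equivalence}
The endomorphism ring of the identity kernel is $R$. For an endomorphism $\psi$ of $G$, put
\[
d(F,\psi)=\varepsilon\circ F\psi\circ\eta\in R .
\]
The element $d(F)=d(F,1)$ is the \emph{quantum dimension} of $F$.

\begin{defn}
The models $Y_1$ and $Y_2$ are \emph{orbifold equivalent} if $d(F)$ and $d(G)$ are invertible for some $F$. We say that $Y_1$ \emph{dominates} $Y_2$ if there are functors $F:\Db(Y_1)\to\Db(Y_2)$ and $H:\Db(Y_2)\to\Db(Y_1)$ such that $\Id$ is a direct summand of $FH$.
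\end{defn}

The following is the form that the generalized orbifold construction of \cite{cr} takes here.

\begin{proposition}\label{p:monad}
If $d(F)$ is invertible, then $GF$ is a separable Frobenius monad on $\Db(Y_1)$ whose category of modules is $\Db(Y_2)$. If $S=\C$, the same holds with $\MF(Y_i,w_i)$ in place of $\Db(Y_i)$, factor by factor. Orbifold equivalent LG models have the same critical values.
\end{proposition}

\begin{proof}
The monad of a two-sided adjunction is Frobenius. The counit $\varepsilon$ has the natural section $d(F)^{-1}\eta$. For an adjunction between idempotent complete additive categories whose counit has a natural section, the monad is separable and the right adjoint is monadic \cite[Lemma 2.10]{bal}. This gives the first claim.

Since $Y_1$ and $Y_2$ are regular, the kernels of $F$ and $G$ have finite Tor dimension over both. Their derived restrictions to the fiber over $t$ thus have finite Tor dimension over both $V_{1,t}$ and $V_{2,t}$. The resulting functors preserve bounded coherent complexes and perfect complexes. The units and counits restrict too, and the quantum dimension becomes the nonzero number $d(F)(t)$. All of this passes to the quotients and their idempotent completions, where the first argument applies. In particular $V_{2,t}$ is smooth if $V_{1,t}$ is. If $d(G)$ is invertible, the converse holds as well.
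\end{proof}

\section{Orbifold equivalence of Calabi--Yau models}\label{s:orb}

The results of this section hold in all dimensions. We first work on the geometric generic fiber and then return to $S$.

\subsection{Multipliers of correspondences}
In this subsection and the next, $k$ is a field abstractly isomorphic to $\C$, such as $\overline K$. Let $V_1,V_2$ be smooth connected projective $n$-folds over $k$ with volume forms $\omega_1,\omega_2$. An $n$-dimensional cycle $Z$ on $V_1\times V_2$ has a \emph{multiplier} $c(Z)\in k$, defined by
\[
Z_*\omega_1=c(Z)\,\omega_2 .
\]
We use the same notation for cycles on $V_2\times V_1$, such as the transpose $Z^t$.

\begin{lemma}\label{l:mult}
Suppose that $c=c(Z)\neq0$. Then $c(Z^t)\neq0$. Every multiplier from $V_1$ to $V_2$ lies in $\overline\Q\,c$, and every multiplier from $V_2$ to $V_1$ lies in $\overline\Q\,c^{-1}$.
\end{lemma}

\begin{proof}
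Identify $k$ with $\C$. The map $Z_*$ is real, so
\[
c(Z^t)\int_{V_1}\omega_1\wedge\overline\omega_1=\pm\int_{V_2}\omega_2\wedge Z_*\overline\omega_1=\pm\overline c\int_{V_2}\omega_2\wedge\overline\omega_2\neq0 .
\]
If $Z'$ and $Z''$ are cycles in opposite directions, then $c(Z')c(Z'')$ is an eigenvalue of their composite on rational cohomology. Hence it lies in $\overline\Q$. Take $Z''=Z^t$ or $Z''=Z$, and use $c\cdot c(Z^t)\in\overline\Q^\times$.
\end{proof}

\subsection{Computing quantum dimensions}
Let $F:\Db(V_1)\to\Db(V_2)$ have kernel $E$ and adjoint $G$.

\begin{proposition}\label{p:dim}
We have $d(F)=\pm\,c(\ch_n(E))$.
\end{proposition}

\begin{proof}
Let $\Sigma_i$ be the Serre kernel of $V_i$. In the formalism of \cite{cw},
\[
HH_n(V_i)=\Hom(\Sigma_i^{-1}[n],\Id)=H^0(V_i,\Omega^n_{V_i}),
\]
and $F_*v$ is the composite
\[
\Sigma_2^{-1}[n]\longrightarrow F\,\Sigma_1^{-1}[n]\,G\xrightarrow{\ v\ }FG\xrightarrow{\ \varepsilon\ }\Id .
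\]
The first arrow comes from the unit for the left adjoint $\Sigma_1^{-1}G\Sigma_2$ of $F$. The forms $\omega_i$ are the trivializations $\Sigma_i^{-1}[n]\cong\Id$ that define $\eta$. Hence $F_*\omega_1=\pm d(F)\,\omega_2$.

By \cite[Theorem 1.2]{ms}, the Todd-twisted Hochschild--Kostant--Rosenberg isomorphism identifies $F_*$ with the action of $\ch(E)\sqrt{\mathrm{td}(V_1\times V_2)}$ on Hodge cohomology. Characteristic classes of $V_1$ of positive degree annihilate $\omega_1$. Multiples of such classes of $V_2$ have no component of type $(n,0)$. So the only term that contributes to $F_*\omega_1$ is $\ch_n(E)$.
\end{proof}

The next result allows us to treat arbitrary splittings of the identity, and not only those coming from an adjunction.

\begin{proposition}\label{p:twist}
For any endomorphism $\psi$ of $G$, there are cycles $Z_j$ and roots $\lambda_j\in k$ of the minimal polynomial of $\psi$ such that
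\[
d(F,\psi)=\sum_j\lambda_j\,c(Z_j).
\]
\end{proposition}

\begin{proof}
Let $\Tr_i:\Hom(A,A[n])\to k$ be the Serre trace on $V_i$. It is the trace map to $H^n(V_i,\mathcal O)$ followed by pairing with $\omega_i$. By the construction of $\eta$, a morphism $g:FGB\to B[n]$ with adjoint $g^\flat:GB\to GB[n]$ satisfies $\Tr_2(g\circ\eta_B)=\Tr_1(g^\flat)$. Take $B=\mathcal O_{V_2}$, choose $f:B\to B[n]$ with $\Tr_2(f)=1$, and put $g=f\circ\varepsilon_B\circ F\psi_B$. We obtain
\begin{equation}\label{e:trace}
d(F,\psi)=\Tr_1\big(G(f)\circ\psi_B\big).
\end{equation}

Write $\tau(E',\psi)$ for the right side of (\ref{e:trace}), viewed as a function of the kernel $E'$ of $G$ and its endomorphism. Suppose that $E'$ has a finite filtration and that $\psi$ lifts to the filtered derived category. Then $G(f)\circ\psi_B$ lifts too, since it is obtained from $\psi$ by tensoring with $f$ and pushing forward. The trace of a filtered morphism of perfect complexes is the sum of the traces on the graded pieces \cite[V.3.7]{ill}. So $\tau$ is additive over the graded pieces of $E'$.

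The filtration by canonical truncations is functorial, so this reduces us to the cohomology sheaves of $E'$. Each of these is killed by the minimal polynomial of $\psi$. It therefore has a finite $\psi$-stable filtration with graded pieces $E'_j$ on which $\psi$ acts by roots $\lambda_j$. Hence $\tau(E',\psi)=\sum_j\pm\lambda_j\tau(E'_j,1)$. By (\ref{e:trace}), $\tau(E_j',1)$ is the quantum dimension of the adjoint of the functor with kernel $E_j'$. It is a multiplier by Proposition \ref{p:dim}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Conditions {\rm(a)}, {\rm(b)}, and {\rm(c)} of Theorem \ref{t:intro} are equivalent. If $S$ is a point, they hold as soon as $Y_1$ dominates $Y_2$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a).

Assume (c). Clear denominators, and write the correspondence as $Z=\sum a_jZ_j$ with $a_j\in\mathbb Z$ and $Z_j$ integral. Let $\overline Z_j\subset Y_1\times_SY_2$ be the closure of $Z_j$, and let $F$ have kernel
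\[
E=\bigoplus_{a_j>0}\mathcal O_{\overline Z_j}^{\oplus a_j}\ \oplus\ \bigoplus_{a_j<0}\mathcal O_{\overline Z_j}^{\oplus |a_j|}[1].
\]
On the generic fiber, both $E$ and $E^\vee[n]$ have $\ch_n=Z$. Quantum dimensions lie in $R\subset\overline K$ and may be computed over $\overline K$. Proposition \ref{p:dim} gives $d(F)=\pm c(Z)$ and $d(G)=\pm c(Z^t)$. The first lies in $\C^\times$ by assumption, and then so does the second by Lemma \ref{l:mult}. This proves (b).

Now assume that $Y_1$ dominates $Y_2$, and choose $i:\Id\to FH$ and $r:FH\to\Id$ with $ri=1$. The two adjunctions give $a:G\to H$ and $b:H\to G$ with $i=Fa\circ\eta$ and $r=\varepsilon\circ Fb$. So $\psi=ba$ satisfies $d(F,\psi)=1$. The endomorphisms of $G$ form a finite $R$-module, because $Y_1\times_SY_2$ is projective over $S$. Thus $\psi$ satisfies a monic equation over $R$. Applying Proposition \ref{p:twist} over $\overline K$, we get
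\begin{equation}\label{e:one}
1=\sum_j\lambda_j\,c(Z_j),\qquad \lambda_j\in\overline K\text{ integral over }R .
\end{equation}
In particular some cycle $Z$ over $\overline K$ has multiplier $c\neq0$. If $S$ is a point, this is (c).

Let $S=\C$, and assume that $Y_2$ also dominates $Y_1$. We show that the algebraic function $c$ is constant. By Lemma \ref{l:mult}, each $c(Z_j)$ is a constant multiple of $c$. So (\ref{e:one}) shows that $c^{-1}$ is integral over $R$. The multipliers in the opposite direction are constant multiples of $c^{-1}$. So the same argument, with $Y_1$ and $Y_2$ exchanged, shows that $c$ is integral over $R$. The norm of $c$ is therefore a unit of $R$, that is, a nonzero constant.

The forms $\omega_i$ are defined over $K$. Hence every Galois conjugate $\sigma(c)=c(\sigma Z)$ is a multiplier, and so a constant multiple of $c$. The norm of $c$ is thus a nonzero constant times a positive power of $c$. It follows that $c\in\C^\times$. Finally, the sum of the Galois conjugates of $Z$ is defined over $K$, and its multiplier is a positive integer times $c$. This proves (c).
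\end{proof}

\section{Periods, and LG models in three dimensions}\label{s:per}

We now pass from correspondences to Hodge theory, and then to a single period.

\subsection{The transcendental variation}
Over the regular values of $w$, let $\T\subset R^nw_*\Q$ be the smallest subvariation of Hodge structure whose vector bundle contains $\omega$. Polarizable variations are semisimple and $h^{n,0}(V_t)=1$, so $\T$ is simple. We compare two models over their common regular values.

\begin{proposition}\label{p:hodge}
Condition {\rm(c)} implies {\rm(d)}. Conversely, let $\varphi:\T_1\to\T_2$ be as in {\rm(d)}. If $\varphi_t$ is the restriction of an algebraic correspondence for very general $t$, then {\rm(c)} holds.
\end{proposition}

\begin{proof}
A cycle as in (c) induces a morphism of variations. Its restriction to $\T_1$ is injective, and its image is a simple subvariation containing $\omega_2$. So the image is $\T_2$.

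The converse is immediate if $S$ is a point. Otherwise we use that the relative Hilbert scheme of $Y_1\times_SY_2$ has countably many components. It follows that a cycle inducing $\varphi_t$ at a very general $t$ extends to a family of cycles over a connected finite \'etale cover $U'$ of a Zariski open set $U\subset S$. The action of this family on $\T_1$ is flat and agrees with $\varphi$ at one point, hence everywhere. The pushforward of the family to $U$ acts on $\T_1$ by $\deg(U'/U)\,\varphi$.
\end{proof}

By semisimplicity, $\varphi_t$ extends to a morphism of Hodge structures $H^n(V_{1,t},\Q)\to H^n(V_{2,t},\Q)$. So the hypothesis follows from the Hodge conjecture for $V_{1,t}\times V_{2,t}$. This completes the proof of Theorem \ref{t:intro}.

\subsection{Maximally unipotent monodromy}
Let $S=\C$. A \emph{period} is a germ of a function $t\mapsto\int_{\gamma_t}\omega$, where $\gamma_t\in H_n(V_t,\Q)$ is flat. The \emph{Yukawa coupling} is the function $\int_{V_t}\omega\wedge\nabla_{\partial_t}^n\omega$. Let $N$ be the logarithm of the unipotent part of the monodromy of $H^n(V_t)$ at infinity. We call the monodromy \emph{maximally unipotent} if $N^n\neq0$. This holds for the models with a type III compactification studied in \cite{har}.

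\begin{lemma}\label{l:mum}
If $N^n\ne0$, then the local system $\T_\C$ is irreducible and the Yukawa coupling is not identically zero.
\end{lemma}

\begin{proof}
The local system $R^nw_*\C$ is semisimple, and its isotypic components are complex subvariations \cite{del,del2}. The operator $N^n$ factors through the weight $2n$ quotient of the limit mixed Hodge structure \cite{sch}. This quotient has type $(n,n)$, so its dimension is at most $h^{n,0}=1$. Therefore $N^n$ is nonzero on exactly one irreducible summand $\mathbb L$, which has multiplicity one. By uniqueness, $\mathbb L$ is stable under $\mathrm{Aut}(\C)$, so it is a rational subvariation. Its limit contains a class of type $(n,n)$, so its bundle contains $\omega$. Hence $\mathbb L=\T_\C$.

The Yukawa coupling is the $n$-th iterate of the Higgs field on $\omega$. After a base change that makes the monodromy unipotent, this iterate has residue $N^n:\mathrm{Gr}_F^n\to\mathrm{Gr}_F^0$ at infinity, which is nonzero.
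\end{proof}

\begin{proposition}\label{p:period}
Let $Y_1,Y_2$ be Calabi--Yau LG models of the same dimension with maximally unipotent monodromy. If they have a nonzero period in common, then there is an isomorphism of variations $\varphi:\T_1\to\T_2$ with $\varphi(\omega_1)=\omega_2$. If their Yukawa couplings agree, then $\varphi$ is an isometry.
\end{proposition}

\begin{proof}
Let $\pi=\int_{\gamma_1}\omega_1=\int_{\gamma_2}\omega_2$. By Lemma \ref{l:mum}, the Gauss--Manin connection of $\T_i$ is a simple $\C(t)\langle\partial_t\rangle$-module, so it is generated by $\omega_i$. Integration over $\gamma_i$ maps it isomorphically onto the module generated by $\pi$. We obtain an isomorphism of connections, and so an isomorphism $\varphi:\T_{1,\C}\to\T_{2,\C}$. It satisfies $\varphi(\omega_1)=\omega_2$, and $\gamma_2\circ\varphi=\gamma_1$ as functionals on $\T_1$.

By Schur's lemma, the rational morphisms of local systems $\T_1\to\T_2$ form a line, and $\varphi$ is a complex multiple of a generator. The functionals $\gamma_i$ are rational and nonzero, so $\varphi$ is rational. By the theorem of the fixed part \cite{del}, this line is a rational Hodge structure of weight zero. It has rank one, hence type $(0,0)$. So $\varphi$ is a morphism of variations.

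By Schur's lemma again, $\varphi$ multiplies the intersection form by a constant. It multiplies the Yukawa coupling by the same constant. The coupling is nonzero, so the constant is $1$ if the couplings agree.
\end{proof}

\subsection{The Torelli theorem for threefolds}

\begin{theorem}\label{t:three}
Let $(Y_1,w_1)$ and $(Y_2,w_2)$ be Calabi--Yau LG models with K3 fibers and maximally unipotent monodromy. Suppose that they have a nonzero period in common and the same Yukawa coupling. Then they are orbifold equivalent, and the conclusions of Proposition \ref{p:monad} hold in both directions.
\end{theorem}

\begin{proof}
Let $\varphi$ be the isometry of Proposition \ref{p:period}. The subspace $\T_{i,t}\subset H^2(V_{i,t},\Q)$ is nondegenerate, and its orthogonal complement has type $(1,1)$. By Witt's theorem, $\varphi_t$ extends to a rational Hodge isometry $H^2(V_{1,t},\Q)\cong H^2(V_{2,t},\Q)$. Every rational Hodge isometry between projective K3 surfaces is algebraic, by a theorem of Buskin \cite{bus}; see also \cite{huy}. Now apply Proposition \ref{p:hodge} and Theorem \ref{t:main}.
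\end{proof}

For a Hodge-theoretic mirror of a Fano threefold, the period and the Yukawa coupling are prescribed by the Fano threefold. So its mirrors of this kind form a single orbifold equivalence class. For elliptic fibers a common period suffices, by Proposition \ref{p:period} and the Lefschetz $(1,1)$ theorem. Already in that case, orbifold equivalence cannot be improved to equivalence.

\begin{example}\label{ex}
Let $Y_1$ be the fiberwise compactification of $x+y+1/xy$, the mirror of $\mathbb P^2$. It has three singular fibers, each of type $I_1$. Translation by a section of order three preserves $\Omega$. The minimal resolution $Y_2$ of the quotient has three singular fibers, each of type $I_3$. The quotient map gives (c), so $Y_1$ and $Y_2$ are orbifold equivalent. But $\MF(Y_i,w_i)$ has one indecomposable factor for each node, so the two categories have three and nine factors. The sums $\sum(-1)^{p+q}f^{p,q}=\chi(Y_i)-\chi(V_{i,t})$ are also $3$ and $9$.
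\end{example}

\section{Compact varieties}\label{s:cpt}

In this section $S$ is a point, and we write $T(X)$ for $\T$.

\subsection{Calabi--Yau manifolds}

\begin{corollary}\label{c:cy}
Let $X_1,X_2$ be smooth projective $n$-folds with trivial canonical bundle.
\begin{enumerate}[\rm(1)]
\item If $X_1$ dominates $X_2$, then they are orbifold equivalent and $T(X_1)\cong T(X_2)$.
\item If $T(X_1)\cong T(X_2)$ and the Hodge conjecture holds for $X_1\times X_2$, then they are orbifold equivalent.
\item If there is a generically finite rational map $X_1\dashrightarrow X_2$, then they are orbifold equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{t:main} and Proposition \ref{p:hodge}. In (3), the transpose of the graph has nonzero multiplier, and so the graph does too by Lemma \ref{l:mult}.
\end{proof}

Part (3) applies to birational Calabi--Yau manifolds, and to projective crepant resolutions of quotients by finite volume-preserving groups. The next statement, which is not used elsewhere, relies on the recent preprint \cite{oai}. Its Theorem 1.1 is the rational Hodge conjecture for complex abelian varieties with complex multiplication.

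\begin{corollary}
In the setting of Corollary \ref{c:cy}, suppose that each $X_i$ is the image of a dominant rational map from a product $P_i$ of curves with CM Jacobians. Then $X_1$ and $X_2$ are orbifold equivalent if and only if $T(X_1)\cong T(X_2)$.
\end{corollary}

\begin{proof}
Only sufficiency remains. The cohomology of $P_1\times P_2$ is a quotient of that of the product of the Jacobians. So $P_1\times P_2$ satisfies the Hodge conjecture, by \cite{oai} and semisimplicity. Let $\Gamma_i$ be the graph of $P_i\dashrightarrow X_i$. Since $\Gamma_i^*\omega_i\neq0$, the map $\Gamma_i^*$ embeds $T(X_i)$ in $H^n(P_i,\Q)$. Hence some algebraic correspondence $\Phi$ sends $\Gamma_1^*\omega_1$ to a nonzero multiple of $\Gamma_2^*\omega_2$.

Let $h$ be an ample class on $P_2$, and put $e=\dim P_2-n$. By the Hodge--Riemann relations, $\Gamma_{2*}(h^e\cup\Gamma_2^*\omega_2)$ pairs nontrivially with $\overline\omega_2$. So $\Gamma_{2*}\circ h^e\circ\Phi\circ\Gamma_1^*$ has nonzero multiplier.
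\end{proof}

By \cite{sk}, the hypothesis holds for every rational image of a Fermat variety. This includes the Calabi--Yau manifolds obtained from invertible polynomials.

\subsection{K-equivalent varieties}
For arbitrary smooth projective varieties, the isomorphism between the two adjoints is part of the data. We call $X_1$ and $X_2$ orbifold equivalent if there are a functor $F$ and an isomorphism $F^L\cong F^R$ of its left and right adjoints such that both composites
\[
\Id\to FF^L\cong FF^R\to\Id,\qquad \Id\to F^RF\cong F^LF\to\Id
\]
are invertible. The first paragraph of the proof of Proposition \ref{p:monad} applies unchanged.

\begin{theorem}\label{t:K}
K-equivalent smooth projective varieties are orbifold equivalent.
\end{theorem}

\begin{proof}
Choose a smooth projective $W$ and birational morphisms $f:W\to X_1$ and $g:W\to X_2$ with the same relative canonical divisor $D$. Put $F=g_*f^*$. We have $f^!=f^*(-)\otimes\mathcal O(D)$ and $g^!=g^*(-)\otimes\mathcal O(D)$. So both adjoints of $F$ have the kernel $(g,f)_*\mathcal O_W(D)$.

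With this identification, each composite is an endomorphism of the structure sheaf of a diagonal, and hence a scalar. We may compute it over the open set where $f$ and $g$ are both isomorphisms. There the kernels are diagonals and the adjunction maps are identities. So both scalars equal $1$.
\end{proof}

\end{document}
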